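\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\newcommand\R{\mathbb R}
\newcommand\E{\mathbb E}
\renewcommand\P{\mathbb P}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ep{\varepsilon}
\newcommand\cL{\mathcal L}
\newcommand\cE{\mathcal E}
\newcommand\fC{\mathfrak C}
\newcommand\ov{\overline}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Limit laws for the real roots]{Random polynomials with arbitrary weights: limit laws for the real roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Limit theorems for the number of real roots of a random polynomial have been proved one ensemble at a time, and the limit has been normal in each case. We study Gaussian polynomials whose independent coefficients have arbitrary variances. We assume only that the variance of the number of roots outgrows every power of $\log\log n$.

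We determine all limit laws of the number of positive roots: they are the weak limits of standardized weighted local times of an Ornstein--Uhlenbeck process. We give an explicit necessary and sufficient condition for the central limit theorem. This condition holds whenever the variance is of larger order than $\log n$, and it can fail at order $\log n$. The criterion extends to all real roots when the weights are not lacunary, and the results extend to non-Gaussian coefficients when no single term is influential.
\end{abstract}

\maketitle

\section{Introduction}

A random polynomial with independent centered coefficients can be written as
$$P_n(x)=c_0\xi_0+c_1\xi_1x+\dots+c_n\xi_nx^n,$$
where the $\xi_k$ have unit variance and the \emph{weights} $c_k$ are real numbers that may depend on $n$. The weights $1$, $\binom nk^{1/2}$ and $(k!)^{-1/2}$ give the Kac, Kostlan and Weyl polynomials. The oldest problem about $P_n$ is to describe the number of its real roots as $n\to\infty$.

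For Gaussian $\xi_k$, one formula gives the mean for all weights \cite{Kac,EK}. Let $r(x,y)$ be the correlation between $P_n(x)$ and $P_n(y)$. The density of real roots is
$$\rho(x)=\frac1\pi\Big(\partial_x\partial_y r(x,y)\big|_{y=x}\Big)^{1/2}.$$

The limiting distribution, in contrast, has been found only for particular families. Maslova \cite{Mas} proved the central limit theorem (CLT) for Kac polynomials. Dalmao \cite{Dal} and Do and Vu \cite{DV} proved it for Gaussian Kostlan and Weyl polynomials, and Aguirre and H.~Nguyen \cite{AN} recently treated Weyl polynomials with symmetric subgaussian coefficients. To our knowledge, the widest class of weights treated so far is the following one.

\begin{theorem}[\cite{NV,N}]
Suppose that the $\xi_k$ have bounded moments of some order greater than $2$, and that $|c_k|=\Theta((1+k)^\alpha)$ with $\alpha>-1/2$. Then the number of real roots has variance $\Theta(\log n)$ and satisfies the CLT.
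\end{theorem}

O.~Nguyen and Vu \cite{NV} proved this CLT under the hypothesis that the variance is at least $c\log n$, which they verified in the main cases. N.~Nguyen \cite{N} showed that the hypothesis holds throughout the class.

We ask what happens for arbitrary weights. Which limit laws occur, and when is the limit normal? Let $I_n\subset(0,\infty)$ be any nondegenerate interval, for instance $(0,\infty)$. We use the following conditions.
\begin{enumerate}[label=(A\arabic*),ref=A\arabic*]
\item\label{A1} The $\xi_k$ are independent standard Gaussians, and at least two weights are nonzero.
\item\label{A2} Either $N_n$ is the number of roots in $I_n$ (the \emph{one-sided case}), or $N_n$ is the number of roots in $I_n\cup(-I_n)$ and $|r(x,-x)|\le1-c_*$ on $I_n$ for a constant $c_*>0$ (the \emph{two-sided case}).
\item\label{A3} With $\sigma_n^2=\Var N_n$, we have $\sigma_n/(\log\log n)^C\to\infty$ for every constant $C$.
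\end{enumerate}
The one-sided case imposes no regularity on the weights. The two-sided case covers the whole real line as soon as the weights are nonzero and the ratios $q_k=|c_{k+1}/c_k|$ satisfy
\begin{equation}\label{R}
q_k\le C_0q_{k+1},\qquad q_l\le C_0q_k\quad(l>k)
\end{equation}
for a constant $C_0\ge1$. Indeed, for an explicit $I_n$ the total number of real roots then differs from $N_n$ by a variable bounded in $L^2$ (Appendix \ref{app:R}). Condition \eqref{R} holds for the Kac, Kostlan and Weyl weights, and for $|c_k|=\Theta((1+k)^\alpha)$ with any real $\alpha$.

Let $\Xi$ be the stationary Ornstein--Uhlenbeck process, with covariance $e^{-|\tau-\tau'|}$. For a bounded, compactly supported $g\ge0$, let
$$\cL(g)=\sqrt{2\pi}\int g(\tau)\,\delta_0(\Xi(\tau))\,d\tau$$
be its local time at zero, weighted by $g$. Let $\fC$ be the weak closure of the set of laws of $(\cL(g)-\E\cL(g))/\sqrt{\Var\cL(g)}$, $g\ne0$. Taking $g$ constant on a long interval shows that $\fC$ contains the normal law. Approximating $e^\tau\mathbf 1_{\tau<0}$ gives Brownian local time, so $\fC$ also contains the standardized half-normal law.

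\begin{theorem}[All limit laws]\label{thm:laws}
Assume \eqref{A1}--\eqref{A3} in the one-sided case. Then every subsequential limit law of $(N_n-\E N_n)/\sigma_n$ belongs to $\fC$. Conversely, every law in $\fC$ is the limit for some weights and intervals satisfying these conditions.
\end{theorem}

To decide when the limit is normal, fix a constant $A\ge10^4$, whose value is immaterial. Put $M_n=2+\log n+\E N_n$ and $\ep_n=M_n^{-A}$, and define the \emph{potential}
\begin{equation}\label{defU}
U_n(x)=\int_{I_n}\frac{r(x,y)^2}{\sqrt{1-r(x,y)^2+\ep_n^2}}\,\rho(y)\,dy .
\end{equation}
This is an explicit function of the weights. Informally, it is the size of the cluster of roots that accompanies a root at $x$.

\begin{theorem}[Criterion for the CLT]\label{thm:iff}
Assume \eqref{A1}--\eqref{A3}. Then $(N_n-\E N_n)/\sigma_n$ converges in distribution to $\mathcal N(0,1)$ if and only if
\begin{equation}\label{Lind}
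\frac1{\sigma_n^2}\int_{\{x\in I_n:\ U_n(x)>c\sigma_n\}}U_n(x)\rho(x)\,dx\longrightarrow0\qquad\text{for every }c>0 .
\end{equation}
\end{theorem}

The order $\log n$ in the hypothesis of \cite{NV} turns out to be the exact threshold above which the weights no longer matter.

\begin{theorem}[Sharp threshold]\label{thm:log}
Assume \eqref{A1} and \eqref{A2}. If $\Var N_n/\log n\to\infty$, then $N_n$ satisfies the CLT. On the other hand, for $c_k^2=\frac1{k+1}+\frac1{n-k+1}$ the number of real roots has variance $\Theta(\log n)$ and does not satisfy the CLT.
\end{theorem}

The next lemma lets one check the variance hypotheses from the mean alone.

\begin{lemma}\label{lm:var}
Under \eqref{A1} and \eqref{A2}, we have $1+\Var N_n\gg\E N_n$.
\end{lemma}

\begin{corollary}
For Gaussian coefficients and any weights, the number of positive roots satisfies the CLT whenever its mean divided by $\log n$ tends to infinity. Under \eqref{R}, the same is true of the number of real roots.
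\end{corollary}

This contains the CLTs of \cite{Dal,DV} for the total number of real roots. Finally, the new limit laws are not special to Gaussian coefficients.

\begin{theorem}[Universality]\label{thm:univ}
Assume \eqref{A1} and \eqref{A2}, and suppose that $\max_k|c_kx^k|\le\ep_n\sqrt{\Var P_n(x)}$ on $I_n$. Define $N_n'$ like $N_n$, using independent variables $\xi_k'$ with mean zero, unit variance and uniformly bounded third absolute moments. Then there is a coupling with $\P(N_n'\ne N_n)\to0$.
\end{theorem}

The examples proving the converse in Theorem \ref{thm:laws} satisfy this hypothesis. Hence every law in $\fC$ also occurs for random signs, with the Gaussian centering and scaling.

\begin{remark}
Three situations are not covered: variances too small for \eqref{A3}; two-sided counts for which $P_n(x)$ and $P_n(-x)$ are almost perfectly correlated; and non-Gaussian coefficients outside the hypothesis of Theorem \ref{thm:univ}, which excludes the Kostlan and Weyl weights on the whole line.
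\end{remark}

{\bf Related literature.} Variance asymptotics for power weights are proved in \cite{DN}, and non-centered coefficients are treated in \cite{DNO}. Krishnapur, Lundberg and O.~Nguyen \cite{KLN} showed that for Gaussian coefficients and $c_k\sim k^{-1/2}$ the mean number of roots in $(0,1)$ has order $\sqrt{\log n}$. Our examples are built from such weights. The approximation of local time by the crossings of a smoothed process is classical; see \cite{AW96,W}. The use of sign changes and truncated polynomials in Section \ref{sec:split} follows \cite{Mas,NV}.

{\bf Notations.} We write $f\ll g$, $g\gg f$ or $f=O(g)$ if $|f|\le Cg$, and $f\asymp g$ or $f=\Theta(g)$ if $g\ll f\ll g$. Constants may depend on $A$ and $c_*$, but not on the weights, and $n$ is large. We write $\|Y\|_p$ for the $L^p$ norm and $\ov Y=Y-\E Y$. The index $n$ is usually dropped.

\section{The Local Time Method}

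After normalization, $P_n$ is a Gaussian process indexed by a curve on the unit sphere \cite{EK}. For the classical weights, short chords of this curve subtend short arcs. For general weights the curve can be very crooked, so that a short chord subtends a long arc, and then the roots come in large clusters. We show that such a curve is always close to the curve of a Markov process, at the scale of its own local wiggles. The large clusters are therefore described by an Ornstein--Uhlenbeck local time. The small clusters contribute an independent normal variable.

We may assume $c_k\ge0$. Substitute $x=e^t$ and put
$$V(t)=\sum_kc_k^2e^{2kt},\quad \gamma_k(t)=\frac{c_ke^{kt}}{\sqrt{V(t)}},\quad X(t)=\sum_k\gamma_k(t)\xi_k,\quad X^-(t)=\sum_k(-1)^k\gamma_k(t)\xi_k .$$
From now on $I$ and $r(s,t)=\langle\gamma(s),\gamma(t)\rangle$ refer to the variable $t$. Let $N(B)$ be the number of zeros of $X$ in $B$, and let $\nu(B)=\E N(B)$. Since $N(I)\le n$, we may discard ends of $I$ of arbitrarily small $\nu$-measure. We therefore assume that $I=[a,b]$ is compact, keeping $M$ unchanged. Set
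$$\kappa=\ep^{1/10},\qquad \eta=\ep^{100},\qquad D=\log(1/\eta)\asymp\log M,\qquad\lambda=\sqrt{1-\ep^2}.$$
Under \eqref{A3}, Lemma \ref{lm:var} gives
\begin{equation}\label{slack}
\nu(I)\ll\sigma^2,\qquad D=\sigma^{o(1)}.
\end{equation}

For a centered Gaussian variable $W$ with $\|W\|_2<1$, define
$$\Phi(W)=\frac1{\sqrt{1-\|W\|_2^2}}\exp\Big(-\frac{W^2}{2(1-\|W\|_2^2)}\Big),\qquad K(y)=\frac1{\sqrt{1-y^2}}-1 .$$
Add independent Gaussian noise to $W$ to make its variance $1$. Then $\Phi(W)/\sqrt{2\pi}$ is the conditional density of the sum at zero. Hence, for jointly Gaussian $W,W'$,
\begin{equation}\label{Phi}
\E\Phi(W)=1,\qquad\Cov(\Phi(W),\Phi(W'))=K(\E WW')\ge0 .
\end{equation}
The variable $\cL(g)$ is the $L^2$ limit of $\int g(\tau)\Phi(\lambda'\Xi(\tau))d\tau$ as $\lambda'\uparrow1$. With $\mathsf k(\tau)=K(e^{-|\tau|})$, it has mean $\int g$ and variance $\int(\mathsf k*g)g$. The analogous objects for $X$ are
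$$\Lambda(B)=\int_B\Phi(\lambda X(t))\,d\nu(t),\qquad U_B(t)=\int_BK(\lambda^2r(s,t))\,d\nu(s),\qquad U=U_I ,$$
so that $\Var\Lambda(B)=\int_BU_B\,d\nu$. The function $U$ is comparable to \eqref{defU}. Thus \eqref{Lind} is equivalent to
\begin{equation}\label{Lind2}
\int_I(U-c\sigma)_+\,d\nu=o(\sigma^2)\qquad\text{for every }c>0 .
\end{equation}
Define $N^-$ and $\Lambda^-$ from $X^-$, which has the same law as $X$. Put $N^*=N$, $\Lambda^*=\Lambda$ in the one-sided case, and $N^*=N+N^-$, $\Lambda^*=\Lambda+\Lambda^-$ in the two-sided case. By \eqref{Phi}, all covariances among the variables $\Lambda(B)$, $\Lambda^-(B')$ are nonnegative.

The first step replaces roots by local time.

\begin{proposition}\label{pr:local}
There is a compact set $G\subset I$ with $\|N(I\setminus G)\|_2\ll1$ and $\int_{I\setminus G}U\,d\nu\ll1$, such that $\E(N(B)-\Lambda(B))^2\ll D\nu(B)+1$ for every Borel set $B\subset G$.
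\end{proposition}

The second step replaces $X$ by a Markov process.

\begin{proposition}\label{pr:markov}
There are a copy of $\Xi$ coupled with $X$ and a nondecreasing map $\tau:G\to\R$ with the following properties. For Borel $B\subset G$, the image of $\nu|_B$ under $\tau$ has a bounded density $g_B$, and
\begin{gather}
\E(\Lambda(B)-\cL(g_B))^2\ll D^3\nu(B),\label{m1}\\
\int_B\big|U_B(t)-(\mathsf k*g_B)(\tau(t))\big|\,d\nu(t)\ll D^3\nu(B),\label{m2}\\
\sup_y\int_y^{y+1}g_B^2\ll\log n+D.\label{m3}
\end{gather}
\end{proposition}

These errors are small only where the potential is large. The third step removes the rest of $G$.

\begin{proposition}\label{pr:split}
Assume \eqref{A3}. There are $H\subset G$ and $a_n\ge0$ such that $\sup_{G\setminus H}U=o(\sigma)$, $D^3\nu(H)=o(\sigma^2)$, $a_n^2+\sigma^{-2}\Var\Lambda^*(H)\to1$, and for each $u\in\R$,
$$\E e^{iu\ov{N_n}/\sigma}=e^{-a_n^2u^2/2}\,\E e^{iu\ov{\Lambda^*(H)}/\sigma}+o(1).$$
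\end{proposition}

For $t\in H$ and $B\subset H$, put
$$\hat U(t)=(\mathsf k*g_H)(\tau(t)),\qquad\cE(B)=\sigma^{-2}\int_B\hat U\,d\nu .$$
Then $\Var\cL(g_B)\le\sigma^2\cE(B)$, with equality for $B=H$. By \eqref{m1}, $\cE(H)\ll1$, and $\Lambda(B)=\cL(g_B)+o(\sigma)$ in $L^2$ uniformly in $B\subset H$.

\begin{proposition}\label{pr:clt}
Assume \eqref{A3}. If $B\subset H$ and $\sup_B\hat U=o(\sigma)$, then for each $u\in\R$,
$$\E e^{iu\ov{\Lambda^*(B)}/\sigma}=\exp\big(-u^2\Var\Lambda^*(B)/2\sigma^2\big)+o(1).$$
\end{proposition}

We also need three facts about $\cL$.

\begin{lemma}\label{lm:OU}
Let $g\ge0$ be bounded and compactly supported.
\begin{enumerate}[label=(\alph*)]
\item $\P(\ov{\cL(g)}<-x)\le\exp(-cx^2/\Var\cL(g))$ for $x>0$, with $c>0$ absolute.
\item If $\mathsf k*g\le\beta$ almost everywhere on $\{g>0\}$, then $\|\ov{\cL(g)}\|_4\ll\sqrt{\Var\cL(g)}+\beta$.
\item $\int(\mathsf k*g)^2g\ll\Var\cL(g)\,\sup_y\|g\|_{L^2[y,y+1]}$.
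\end{enumerate}
\end{lemma}

We now deduce the main theorems. Below, $Z$ is an independent standard Gaussian.

\begin{proof}[Proof of Theorem \ref{thm:laws}]
By Proposition \ref{pr:split} and \eqref{m1}, $\ov{N_n}/\sigma$ has the same subsequential limits as $a_nZ+\ov{\cL(g_H/\sigma)}$, whose variance tends to $1$. Any variable $\alpha Z+\ov{\cL(g)}$ of variance $1$ has its law in $\fC$. To see this, add to $g$ a small constant on a long and distant interval, and use the mixing of $\Xi$ and the classical CLT for its local time. This proves the first assertion. The converse is proved in Appendix \ref{app:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
We first show that \eqref{Lind2} is equivalent to
\begin{equation}\label{Lind3}
\cE(\{\hat U>c\sigma\})\to0\qquad\text{for every }c>0.
\end{equation}
The correlation $r(s,t)$ decreases as $s$ and $t$ move apart; see \eqref{dint}. So $U_{G\setminus H}(t)\le U(t_-)+U(t_+)$, where $t_\pm$ are the nearest points of the closure of $G\setminus H$ on either side of $t$ (a missing point contributes nothing). Hence $\sup_IU_{G\setminus H}=o(\sigma)$. By symmetry, $\int_IU_{I\setminus G}\,d\nu\ll1$. By \eqref{m2}, $U$ and $\hat U$ therefore differ on $H$ by a uniform $o(\sigma)$ plus a term of $L^1(\nu)$ norm $o(\sigma^2)$. The set $I\setminus H$ contributes $O(1)$ to \eqref{Lind2}. The equivalence follows.

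Suppose that \eqref{Lind3} holds. Let $B=\{\hat U\le\omega_n\sigma\}$, where $\omega_n\to0$ so slowly that $\cE(H\setminus B)\to0$. Then $\Var\Lambda^*(H\setminus B)=o(\sigma^2)$, and Propositions \ref{pr:split} and \ref{pr:clt} give the CLT.

Suppose now that the CLT holds and \eqref{Lind3} fails. We show that the left tail is too thin. Along a subsequence, $f(c)=\lim\cE(\{\hat U>c\sigma\})$ exists for all rational $c>0$, and $f_0=f(0+)>0$. Choose $\omega_n\to0$ so slowly that $B=\{\hat U\le\omega_n\sigma\}$ satisfies $\cE(H\setminus B)\to f_0$. Since covariances are nonnegative,
$$\Var\Lambda^*(H)-\Var\Lambda^*(B)\ge\Cov(\Lambda(H\setminus B),\Lambda(H))=(f_0+o(1))\sigma^2 .$$
By Proposition \ref{pr:clt}, along a further subsequence $a_nZ+\ov{\Lambda^*(B)}/\sigma$ converges in law to $sZ$ for some $0\le s<1$. Fix $s'\in(s,1)$. Split $H\setminus B$ into $B'=\{\omega_n\sigma<\hat U\le c\sigma\}$ and $B''=\{\hat U>c\sigma\}$. We have $\cE(B')\to f_0-f(c)$. By Lemma \ref{lm:OU}(a), applied to both $X$ and $X^-$, we can fix $c$ so small that
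$$\limsup\P\big(\ov{\Lambda^*(B')}<-(1-s')x\sigma\big)\le2e^{-x^2}\qquad\text{for all }x>0.$$
Moreover, $\ov{\Lambda^*(B'')}\ge-2\nu(B'')\ge-C\sigma/c$ surely. As $a_nZ+\ov{\Lambda^*(H)}/\sigma$ converges in law to $Z$, we obtain
$$\P(Z<-x)\le\P(sZ\le-s'x+C/c)+2e^{-x^2}.$$
This is false for large $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
If $\sigma^2/\log n\to\infty$, then \eqref{A3} holds. Lemma \ref{lm:OU}(c) and \eqref{m3} give $\int_H\hat U^2d\nu\ll\sigma^2\sqrt{\log n+D}=o(\sigma^3)$. This implies \eqref{Lind3}, and hence the CLT. The example is checked in Appendix \ref{app:ex}.
\end{proof}

Lemma \ref{lm:var} is proved in Section \ref{sec:var}, and Propositions \ref{pr:local}--\ref{pr:split} in Sections \ref{sec:local}--\ref{sec:split}. Section \ref{sec:clt} proves Lemma \ref{lm:OU} and Proposition \ref{pr:clt}, and Section \ref{sec:univ} proves Theorem \ref{thm:univ}. We use the first and second order Kac--Rice formulas \cite[Chapter 3]{AW} throughout.

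\section{Proof of Lemma \ref{lm:var}}\label{sec:var}

\subsection{Partition into blocks and preliminary results}
The numbers $\mu_t(k)=\gamma_k(t)^2$ form a probability distribution on $\{0,\dots,n\}$. Let $m(t)$ be its mean and $v(t)^2$ its variance, and let $\psi=\log V$. Then
$$\psi'=2m,\qquad\psi''=4v^2,\qquad\gamma_k'=(k-m)\gamma_k,\qquad|\gamma'|=v,\qquad d\nu=v\,dt/\pi .$$
Put $d=-\log r$ and $\theta=\sqrt{1-r^2}$, and write $d(J)=d(s,t)$ for $J=[s,t]$. We have $\theta(s,t)^2\asymp\min(1,d(s,t))\asymp|\gamma(s)-\gamma(t)|^2$ and
\begin{equation}\label{dint}
d(J)=\frac{\psi(s)+\psi(t)}2-\psi\Big(\frac{s+t}2\Big)=2\int_Jv(u)^2\dist(u,\partial J)\,du .
\end{equation}
By Cauchy--Schwarz, for $0<\zeta<\zeta'$,
\begin{equation}\label{CS}
\nu\{u\in J:\zeta\le\dist(u,\partial J)\le\zeta'\}\ll\sqrt{d(J)\log(\zeta'/\zeta)} .
\end{equation}
Since $\partial_s\partial_td=-v((s+t)/2)^2$, for $s'\le s\le t\le t'$ we have
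\begin{equation}\label{Delta}
\Delta(s',s,t,t'):=d(s',t')+d(s,t)-d(s',t)-d(s,t')=\int_{s'}^s\!\int_t^{t'}v\Big(\frac{x+y}2\Big)^2dy\,dx\ge0 .
\end{equation}
The case $s=t$ shows that $d$ is superadditive.

Choose $a=t_0<\dots<t_L=b$ so that the \emph{blocks} $I_j=[t_{j-1},t_j]$ satisfy $d(I_j)=1$ for $j<L$ and $d(I_L)\le1$. For $j<L$ we have $\pi\nu(I_j)\ge\arccos(1/e)>1$. So $L\ll1+\nu(I)\ll M$. Superadditivity gives $r(s,t)\le e^{1-|i-j|}$ for $s\in I_i$ and $t\in I_j$.

Each $\gamma_k$ is log-concave. On $I_i$, the convex function $\psi$ lies within $2d(I_i)\le2$ of its chord. Hence the supremum and the total variation of $\gamma_k$ on $I_i$ are both $O(\gamma_k(t_{i-1})+\gamma_k(t_i))$, and so
\begin{equation}\label{TV}
\sum_k\gamma_k(t_j)\int_{I_i}|\gamma_k'|\ll e^{-|i-j|}.
\end{equation}

\subsection{Shifting the coefficients}
We prove the stronger bound
\begin{equation}\label{varlow}
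1+\sigma^2\gg\sum_j\nu(I_j)^2 .
\end{equation}
Let $\gamma^*=\gamma$ in the one-sided case. In the two-sided case, let $\gamma^*$ be $\gamma$ with its odd coordinates set to zero. There \eqref{A2} says that each parity has $\mu_t$-mass at least $c_*/2$ for $t\in I$. Since $\gamma_k(s)\gamma_k(t)=r(s,t)\mu_{(s+t)/2}(k)$, in both cases $\langle\gamma^*(s),\gamma(t)\rangle\asymp r(s,t)$ on $I\times I$.

Let $S$ be a union of consecutive blocks, and let $x>0$. Put $w_S=x\sum_{t_j\in S}\gamma^*(t_j)$ and $f(t)=\langle w_S,\gamma(t)\rangle$. Shifting $\xi$ by $w_S$ adds $f$ to $X$, and in the two-sided case also to $X^-$. By Kac--Rice, the mean number of zeros of $X+f$ in $I$ is at most
$$\int_Ie^{-f^2/2}\,d\nu+\int_Ie^{-f^2/2}|f'|\,dt .$$
We have $f\gg x$ on $S$, and $S$ consists of $O(1+\nu(S))$ blocks. By \eqref{TV}, the shift lowers the mean of $N(I)$ by at least
$$\nu(S)\big(1-C(1+x)e^{-cx^2}\big)-Cx .$$
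Fix $x$ large. Then the shift lowers $\E N_n$ by at least $\nu(S)/4$, provided $\nu(S)$ exceeds some constant $C_1$.

If $\nu(I)\le C_1$, then \eqref{varlow} is trivial. Otherwise, partition $I$ into sets $S$ as above, each with $\nu(S)>C_1$ and $O(1)$ blocks. Let $R_S=\exp(\langle w_S,\xi\rangle-|w_S|^2/2)$ be the likelihood ratio of the shift. We have just shown that $|\Cov(N_n,R_S)|\ge\nu(S)/4$. The covariances $\Cov(R_S,R_{S'})=e^{\langle w_S,w_{S'}\rangle}-1$ are bounded and decay exponentially, so their matrix has bounded norm. Bessel's inequality gives $\sum_S\nu(S)^2\ll\sigma^2$. This proves \eqref{varlow} and the lemma.\qed

\section{Proof of Proposition \ref{pr:local}}\label{sec:local}

\subsection{The local scale}
Define $\delta(t)$ by $d(t-\delta(t),t+\delta(t))=1$. Since $d$ increases under inclusion, $\delta$ is $1$-Lipschitz. Using also $v\le n/2$, we get
\begin{equation}\label{dlow}
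\delta(t)\ge\max\big(1/n,\dist(t,\partial I_j)\big)\qquad(t\in I_j).
\end{equation}
If $k,k'$ are independent with law $\mu_t$, then $\E\cosh(2\delta(k-k'))=V(t+\delta)V(t-\delta)/V(t)^2=e^2$. Jensen's inequality and the fact that $k-k'$ is an integer give, respectively,
\begin{equation}\label{expmom}
\sum_k\mu_t(k)e^{2\delta|k-m|}\ll1,\qquad v\delta\ll e^{-\delta/2}.
\end{equation}
By \eqref{dlow}, for each fixed $c>0$,
\begin{equation}\label{count}
\int_Ie^{-c\delta}\,\frac{dt}\delta\ll L\log n\ll M^2 .
\end{equation}
We define
$$G=\{t\in I:\ v(t)\delta(t)\ge\kappa,\ \dist(t,\partial I)\ge2\kappa\delta(t)\}.$$
On $G$ we have $\delta\ll D$. Where the first condition fails, $v\ll\kappa^{1/2}e^{-\delta/4}/\delta$. The second condition fails on a set of $\nu$-measure $O(\kappa)$. Thus $\nu(I\setminus G)\ll\kappa^{1/2}M^2$.

By \eqref{expmom}, $|\gamma''|\ll\delta^{-2}$. So for a small constant $c$,
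\begin{equation}\label{chord}
v(s)\asymp v(t),\quad\theta(s,t)\asymp v(t)|s-t|\qquad\text{if }t\in G,\ |s-t|\le c\kappa\delta(t).
\end{equation}

If $d(J)\le1$, then $\delta\ge\dist(\cdot,\partial J)$ on $J$. Apply \eqref{CS} with $\zeta=\eta/n$ and $\zeta'=4D$, and bound the rest of $J$ using $v\le n$ and \eqref{expmom}. This gives $\nu(J)\ll\sqrt{Md(J)}+\eta$. Summing over dyadic values of $\theta\in[\ep,1]$ and over distant blocks, we find $U\ll D\sqrt M\ll M$. Therefore $\int_{I\setminus G}U\,d\nu\ll1$.

\subsection{A good event}
Starting from $a$, divide $I$ into consecutive \emph{cells} $Q=[t,t+\delta(t)/4]\cap I$. By \eqref{dlow}, $O(L\log(nD))=O(M^2)$ cells meet $G$. For the cell $Q$ with left endpoint $t$, set
$$F_Q(w)=\sum_k\gamma_k(t)\xi_ke^{(k-m(t))\delta(t)w}.$$
For real $w$, this is a positive multiple of $X(t+\delta(t)w)$ and has variance at least $1$. By \eqref{expmom}, $\E|F_Q(w)|^2\ll1$ for complex $|w|\le1$. So by Cauchy's formula, $\sup_{|w|\le3/4}|F_Q|$ has uniformly Gaussian tails. Jensen's formula gives
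\begin{equation}\label{Jensen}
N(Q)\ll\log\Big(\sup_{|w|\le3/4}|F_Q(w)|/|F_Q(0)|\Big),
\end{equation}
so $N(Q)$ has bounded moments of every order. Also $\P(N(Q)>0)\le\nu(Q)\ll e^{-\delta(t)/4}$. By H\"older's inequality and \eqref{count}, for each fixed $p$,
\begin{equation}\label{crude}
\|N(I)\|_p\ll M^2 .
\end{equation}

Let $\Omega$ be the event that $N(I\setminus G)=0$ and that every cell meeting $G$ satisfies
\begin{equation}\label{good}
\sup_{|w|\le3/4}|F_Q|\le D,\qquad|F_Q|+|F_Q'|\ge\kappa\text{ on }[-\tfrac12,\tfrac12],\qquad|F_Q|\ge\kappa\text{ at both ends of }Q.
\end{equation}
If the first condition holds and the second fails, Taylor's formula gives $|F_Q|\ll D\kappa$ at some point of a fixed $\sqrt\kappa$-net of $[-\frac12,\frac12]$. Hence
$$\P(\Omega^c)\ll M^2D\sqrt\kappa\ll M^{-100}.$$
Together with \eqref{crude}, this gives $\|N(I\setminus G)\|_2\ll1$.

On $\Omega$, each cell contains $O(D)$ zeros by \eqref{Jensen}. Moreover, each zero $t\in I$ is simple, lies in $G$, and is at distance $\gg\kappa\delta(t)/D$ from every other zero. By \eqref{chord}, distinct zeros satisfy $\theta\gg\kappa^2/D$, so $\theta>\ep$.

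\subsection{The second moment}
Put $\theta_\ep=\theta+\ep$ and
$$p_1=\frac{\partial_sr}{v(s)},\qquad p_2=\frac{\partial_tr}{v(t)},\qquad p_{12}=\frac{\partial_s\partial_tr}{v(s)v(t)} .$$
Since $\gamma'\perp\gamma$, we have $|p_1|,|p_2|\le\theta$. Condition on $X(s)=X(t)=0$. Then $Z_1=X'(s)/v(s)$ and $Z_2=X'(t)/v(t)$ have variances $1-p_1^2/\theta^2$ and $1-p_2^2/\theta^2$, and covariance $p_{12}+rp_1p_2/\theta^2$. For any centered Gaussian pair,
$$\tfrac\pi2\E|Z_1Z_2|=\|Z_1\|_2\|Z_2\|_2+O(|\E Z_1Z_2|).$$
So the two-point function of the zeros, relative to $\nu\otimes\nu$, equals
$$\frac1\theta+O\Big(\frac{|p_1|+|p_2|}{\theta^2}+\frac{|p_{12}|}\theta\Big).$$
We use this for $\theta\ge\ep$. Pairs of distinct zeros with $\theta<\ep$ occur only on $\Omega^c$, so their expected number is $O(1)$. Next, $\E N(B)\Lambda(B)$ and $\E\Lambda(B)^2$ are the integrals over $B\times B$ of
$$\frac1{\sqrt{1-\lambda^2r^2}}\Big(1-\frac{\lambda^2p_1^2}{1-\lambda^2r^2}\Big)^{1/2}\qquad\text{and}\qquad\frac1{\sqrt{1-\lambda^4r^2}} .$$
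Both kernels equal $\theta^{-1}\mathbf 1_{\theta\ge\ep}+O((|p_1|+\ep)/\theta_\ep^2)$. The main terms cancel, and by symmetry
$$\E(N(B)-\Lambda(B))^2\ll1+\nu(B)+\iint_{B\times B}\Big(\frac{|p_1|}{\theta_\ep^2}+\frac\ep{\theta_\ep^2}+\frac{|p_{12}|}{\theta_\ep}\Big)d\nu(s)\,d\nu(t).$$
It remains to show that, for fixed $t\in G$, each term has integral $O(D)$ over $s\in G$.

For the first term, $\pi|p_1|\,d\nu(s)=|\partial_sr|\,ds$, and $r$ is monotone on each side of $t$. So the integral is $\ll\int_0^1(1-r^2+\ep^2)^{-1}dr\ll D$.

For the second term, the range $|s-t|\le c\kappa\delta(t)$ contributes $O(1)$ by \eqref{chord}. Outside this range $\theta\gg\kappa^2$, and the contribution is $O(\ep\kappa^{-4}M)=O(1)$.

For the third term, Cauchy--Schwarz and \eqref{expmom} give, for $s,t\in G$,
$$|p_{12}|\le\frac{r^{1/2}}{v(s)v(t)}\Big(\sum_k(k-m(s))^2(k-m(t))^2\gamma_k(s)\gamma_k(t)\Big)^{1/2}\ll\frac{r^{1/2}}{\kappa^2}.$$
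So the range $d(s,t)>D$ contributes $O(1)$. In the remaining range take $s>t$; the other side is symmetric. We have $\pi|p_{12}|\,d\nu(s)=|\partial_sp_2|\,ds$. Also $p_2=rf$, where $f=(m(\frac{s+t}2)-m(t))/v(t)$ is nonnegative and increasing in $s$. Hence
$$|\partial_sp_2|\le\partial_sp_2+2p_2\,\partial_sd .$$
Divide by $\theta_\ep$ and use $0\le p_2\le\theta$. Integration by parts bounds the integral of the first summand by $1+\int_0^1\theta(\theta+\ep)^{-2}d\theta\ll D$. The second summand contributes at most $2D$.\qed

\section{Proof of Proposition \ref{pr:markov}}

\subsection{Partition into pieces}
Let $[s,t]\subset I$ and $z=\eta(t-s)$. Call $[s,t]$ \emph{separating} if
$$s-z\le a,\quad\text{or}\quad t+z\ge b,\quad\text{or}\quad\max\big(d(s-z,t),d(s,t+z)\big)\ge D .$$
Any subinterval of $I$ that contains a separating interval is separating.

We may assume $G\neq\emptyset$. Let $u_1=\min G$. Given $u_i\in G$, let the \emph{piece} $J_i=[u_i,u_i']$ be the shortest separating interval starting at $u_i$, and let $u_{i+1}=\min(G\cap[u_i',b])$. If this set is empty, put $u_{i+1}=u_i'$ and $i_*=i$, and stop. The pieces cover $G$. Put
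$$d_i=d(u_i,u_{i+1}),\qquad h_i=\min(1,\sqrt{d_i}),\qquad\bar h_i=h_{i-1}+h_i+h_{i+1},$$
with $h_0=h_{i_*+1}=0$.

\begin{lemma}\label{lm:pieces}
\begin{enumerate}[label=(\alph*)]
\item We have $h_i\gg\kappa^2$, and $J_i$ meets $O(D^2)$ cells. Every interval $J\subset J_i$ satisfies $\nu(J)\ll\sqrt{Dd(J)}+\eta$. Moreover, $\nu(J_i)^2\ll Dd_i$ and $\nu(J_i)\ll Dh_i$.
\item Each block meets $O(1+D^{-1}\log n)$ pieces. In particular, $i_*\ll M^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The definition of $G$ gives $|J_i|\ge\kappa\delta(u_i)$. So $d(J_i)\gg\kappa^4$ by \eqref{chord}. Let $z=\eta|J_i|$. By minimality, both enlarged intervals have $d\le D$. Hence $d(J_i)\le D$, and $d(u-z,u+z)\le D$ for $u\in J_i$. The function $y\mapsto d(u-y,u+y)$ is convex and vanishes at $0$, so $\delta\ge z/D$ on $J_i$.

The piece $J_i$ meets $O(D)$ blocks, and by \eqref{dlow} it meets $O(\log(D/\eta))=O(D)$ cells in each. Also $v\ll D/z$ on $J_i$. So \eqref{CS}, with $\zeta=\eta^3|J_i|$ and $\zeta'=|J_i|$, gives the bound on $\nu(J)$. The last two bounds follow from $\kappa^4\ll d(J_i)\le\min(d_i,D)$.

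(b) A piece $J_i$ contained in $I_j$ is separating, so it lies within distance $\eta|J_i|$ of an endpoint of $I_j$. List the pieces attached to a given endpoint, moving away from it. Their lengths are at least $\kappa/n$ and grow by a factor of at least $1/\eta$ at each step. All but the last of them lie in the half of $I_j$ nearer to that endpoint. These pieces meet $G$, so by \eqref{dlow} they come within $O(D)$ of the endpoint. Thus all but the last two have length $O(D)$. Their number is therefore $O(1+D^{-1}\log(Dn/\kappa))$.
\end{proof}

\subsection{The Markov structure}
The key fact is that the covariance across a separating interval has almost rank one.

\begin{lemma}\label{lm:rank}
Let $[s,t]$ be separating and let $a\le s'\le s<t\le t'\le b$. If $d(s',t)\le D/2$ and $d(s,t')\le D/2$, then $\Delta(s',s,t,t')\ll\eta D$.
\end{lemma}

\begin{proof}
Separation forces $s-s'\le\eta(t-s)$ or $t'-t\le\eta(t-s)$. By symmetry, assume the latter. In \eqref{Delta}, the point $(x+y)/2$ lies in $J=[\frac{s'+t}2,\frac{s+t'}2]$, so $\Delta\le2\eta(t-s)\int_Jv^2$. The interval $J$ is at distance at least $(t-s)/4$ from both $s'$ and $t$. By \eqref{dint}, $(t-s)\int_Jv^2\le2d(s',t)\le D$.
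\end{proof}

\begin{lemma}\label{lm:chain}
There are numbers $\tau_i$ with $\tau_{i+1}-\tau_i\ge d_i$, and a copy of $\Xi$ jointly Gaussian with $X$, such that
$$e^{-|\tau_i-\tau_k|}\le r(u_i,u_k)+O(\ep^{10}),\qquad\|\Xi(\tau_i)-X(u_i)\|_2\ll h_{i-1}+h_i .$$
Up to an error $O(\ep^{10})$ in $L^2$, $\Xi(\tau_i)$ is a combination, with coefficients in $[0,1]$, of $X(u_i)$ and a standard Gaussian $Z_i$. The $Z_i$, the bridges of $\Xi$ between consecutive $\tau_i$, and $X$ are independent.
\end{lemma}

\begin{proof}
Let $e_i=d(u_{i-1},u_{i+1})-d_{i-1}-d_i\ge0$, with $e_1=e_{i_*+1}=0$. For $i<k$, put
$$\hat d_{ik}=\sum_{i\le l<k}d_l+\sum_{i<l<k}e_l .$$
Telescoping \eqref{Delta} gives
$$d(u_i,u_k)-\hat d_{ik}=\sum_{i<l\le k-2}\Delta(u_i,u_l,u_{l+1},u_{l+2}).$$
By Lemma \ref{lm:rank}, this is $O(M^2\eta D)$ whenever $d(u_i,u_{k-1})$ and $d(u_{i+1},u_k)$ are at most $D/2$. If $d(u_i,u_k)>D/2$, apply this to a minimal subinterval $[u_{i'},u_{k'}]$ with $d>D/2$. We get $\hat d_{ik}\ge\hat d_{i'k'}\ge D/2-1$. In all cases,
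$$r(u_i,u_k)=e^{-\hat d_{ik}}+O(\eta^{1/2}).$$

Set $\tau_{i+1}-\tau_i=d_i+(e_i+e_{i+1})/2$ and
$$Y_i=e^{-e_i/2}X(u_i)+\sqrt{1-e^{-e_i}}\,Z_i .$$
Then $\tau_k-\tau_i=\hat d_{ik}+(e_i+e_k)/2$, so $\E Y_iY_k=e^{-|\tau_i-\tau_k|}+O(\eta^{1/2})$. Let $\Sigma$ be the covariance matrix of $Y$, and let $\Sigma'=(e^{-|\tau_i-\tau_k|})$. Write $Y=\Sigma^{1/2}\zeta$ with $\zeta$ a standard Gaussian vector, and define $(\Xi(\tau_i))_i=\Sigma'^{1/2}\zeta$. Since
$$\|\Sigma^{1/2}-\Sigma'^{1/2}\|\le\|\Sigma-\Sigma'\|^{1/2}\ll M\eta^{1/4},$$
we have $\|\Xi(\tau_i)-Y_i\|_2\ll\ep^{10}$. Complete $\Xi$ using independent randomness. Finally, $\|Y_i-X(u_i)\|_2^2\ll\min(1,e_i)$. This is $O(h_{i-1}^2+h_i^2)$ by the triangle inequality for $|\gamma(u_{i-1})-\gamma(u_{i+1})|$.
\end{proof}

\subsection{Comparison of local times}
Call pieces $J_i,J_k$ with $i<k$ \emph{far} if $d(u_{i+1},u_k)\ge D$. Let $W=(W_t)_{t\in G}$ be centered and jointly Gaussian with $X$, with $\sup_t\|W_t\|_2<1$. Call $W$ \emph{admissible} if the following hold.
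\begin{enumerate}[label=(W\arabic*)]
\item $1-\E W_tX(u_i)\ll\bar h_i^2$ for $t\in J_i\cap G$.
\item $\int_{J_i\cap G}K(\E W_sY)\,d\nu(s)\ll D^2$ for all $i$ and all $Y$ with $\|Y\|_2\le1$.
\item $\E W_sW_t$ and $\E W_sX(t)$ are $O(\ep^{10})$ when $s$ and $t$ lie in far pieces.
\end{enumerate}
Put $\Lambda_W(B)=\int_B\Phi(W_t)\,d\nu(t)$.

We will use the following interpretation of $K$. Add independent noises to $W_s$ and $Y$ to obtain unit vectors $\hat W_s,\hat Y$ in $L^2$. Then
\begin{equation}\label{dist}
1+K(\E W_sY)=1/\dist(\hat W_s,\R\hat Y).
\end{equation}

The family $\lambda X$ is admissible. Conditions (W1) and (W3) are clear. For small $\varrho\ge\ep$, the points $s\in J_i$ with $\dist(X(s),\R\hat Y)\le\varrho$ lie in two intervals with $d\ll\varrho^2$. By Lemma \ref{lm:pieces}, these have measure $O(\sqrt D\varrho)$. The integrand in (W2) is at most $1/\ep$, and $\nu(J_i)\ll D$. Summing over dyadic $\varrho$ proves (W2).

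\begin{lemma}\label{lm:comp}
Let $W$ be admissible, let $t\in G$, and let $Y$ be $W_t$ or $\lambda X(t)$. Then
\begin{equation}\label{comp}
\int_G\big|K(\E W_sY)-K(\lambda\E X(s)Y)\big|\,d\nu(s)\ll D^3 .
\end{equation}
Consequently, for $B\subset G$, both $\E(\Lambda_W(B)-\Lambda(B))^2$ and
$$\iint_{B\times B}|K(\E W_sW_t)-K(\lambda^2r(s,t))|\,d\nu(s)\,d\nu(t)$$
are $O(D^3\nu(B))$.
\end{lemma}

\begin{proof}
By (W3), the pieces far from the piece containing $t$ contribute $O(1)$. Let $\mathcal I$ index the other pieces. By superadditivity, $\sum_{i\in\mathcal I}\bar h_i^2\ll D$.

Put $\varrho_i=\dist(X(u_i),\R\hat Y)$. For $s\in J_i$, the distances in \eqref{dist} belonging to $W_s$ and to $\lambda X(s)$ both equal $\varrho_i+O(\bar h_i)$, by (W1). If $\varrho_i\ge C\bar h_i$ with $C$ large, then $J_i$ contributes $O(\nu(J_i)\bar h_i/\varrho_i^2)=O(D\bar h_i^2/\varrho_i^2)$. Otherwise it contributes $O(D^2)$, by (W2). So \eqref{comp} follows from
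$$\sum_{i\in\mathcal I}\frac{\bar h_i^2}{\max(\bar h_i,\varrho_i)^2}\ll D .$$
To prove this, group the terms according to $\max(\bar h_i,\varrho_i)\in[\varrho,2\varrho)$ with $\varrho$ dyadic. There are $O(D)$ groups, because $h_i\gg\kappa^2$. The groups with $\varrho$ above a small constant contribute $O(D)$ in total. In any other group, the variables $X(u_{i-1}),\dots,X(u_{i+2})$ all lie within $O(\varrho)$ of $\hat Y$, or all within $O(\varrho)$ of $-\hat Y$. For each sign, the corresponding points $u_l$ lie in a single interval with $d\ll\varrho^2$. Superadditivity then gives $\sum\bar h_i^2\ll\varrho^2$ over the group, which thus contributes $O(1)$.

The two consequences follow from \eqref{Phi} by comparing each of the kernels $K(\E W_sW_t)$ and $K(\lambda^2r(s,t))$ with $K(\lambda\E X(s)W_t)$.
\end{proof}

\subsection{Finishing the proof}
Let $\tau$ map $J_i$ increasingly onto $[\tau_i,\tau_{i+1}]$, carrying $\nu$ to the constant density $\nu(J_i)/(\tau_{i+1}-\tau_i)$. For $\lambda\le\lambda'<1$, let $W_t=\lambda'\Xi(\tau(t))$. Lemma \ref{lm:chain} gives (W1) and (W3). For small $\varrho$, the set $\{\tau:\dist(\Xi(\tau),\R\hat Y)\le\varrho\}$ has Lebesgue measure $O(\varrho^2)$. So the integral in (W2) is $O(\nu(J_i)/h_i)=O(D)$. Apply Lemma \ref{lm:comp} and let $\lambda'\uparrow1$ to obtain \eqref{m1} and \eqref{m2}.

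Each piece contributes at most $\nu(J_i)^2/d_i\ll D$ to $\int g_B^2$. By Lemma \ref{lm:chain}, the pieces mapped into a given unit interval meet $O(1)$ blocks. At most two more pieces have images meeting that interval. Lemma \ref{lm:pieces}(b) now gives \eqref{m3}.\qed

\section{Proof of Proposition \ref{pr:split}}\label{sec:split}

\subsection{Small potential gives small clusters}

\begin{lemma}\label{lm:fourth}
If $T\ge1$, $B\subset G\cap I_j$ and $U\le T$ on $B$, then $\|N(B)\|_4\ll D^5T$.
\end{lemma}

\begin{proof}
Outside an event of probability $O(M^{-100})$, the event $\Omega$ holds and, for all $i$,
$$\int_{J_i}|X'|\le D\nu(J_i),\qquad|\Xi(\tau_i)-X(u_i)|\le D(h_{i-1}+h_i).$$
By \eqref{crude}, we may ignore the exceptional event. Each piece then contains $O(D^3)$ zeros. If $J_i$ contains a zero, then $|\Xi(\tau_i)|\le CD^2(h_{i-1}+h_i)$. Let $\chi_i$ be the indicator of this inequality, and let $\mathcal I=\{i:J_i\cap B\ne\emptyset\}$. It suffices to show that $\|\sum_{i\in\mathcal I}\chi_i\|_4\ll D^2T$.

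Let $i\in\mathcal I$ and $k>i$. Given $\Xi$ up to time $\tau_i$, the variable $\Xi(\tau_k)$ is Gaussian with standard deviation $\gg\theta(u_i,u_k)$, by Lemma \ref{lm:chain}. Also $\theta(u_i,u_{k+1})\ll\theta(u_i,u_k)+h_k$. So the conditional mean of $\sum_{k\in\mathcal I,k>i}\chi_k$ is
$$\ll\sum_{k\in\mathcal I,\,k>i}\min\Big(1,\frac{D^2(h_{k-1}+h_k)}{\theta(u_i,u_k)}\Big)\ll D^2\sum_{l=i}^{\max\mathcal I}\frac{h_l}{\theta(u_i,u_{l+1})}.$$
The first and last terms of the final sum are $O(1)$. For the others, pick $t\in J_i\cap B$. The interval $[u_l,u_{l+1}]$ lies in $I_j$ to the right of $t$, and it has $\nu$-measure $\gg h_l$. On it, $K(\lambda^2r(t,\cdot))\gg1/\theta(u_i,u_{l+1})$. So the final sum is $O(1+U(t))=O(T)$. Now expand the fourth power of $\sum\chi_i$, order the indices, and condition successively, as in Khas'minskii's lemma.
\end{proof}

\subsection{Sign changes and truncation}
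Divide each cell meeting $G$ into $\lceil1/\ep\rceil$ equal intervals, and cut these further at the points $t_j$. Call the resulting intervals \emph{atoms}. There are at most $\ep^{-2}$ atoms. On $\Omega$, each atom contains at most one zero, and it contains one exactly when $X$ has different signs at its endpoints.

Let $m_j$ be the smallest median of $\mu_{t_j}$. It is nondecreasing in $j$. For $t\le t_j$, the ratio $f(k)=e^{2k(t-t_j)}V(t_j)/V(t)$ of $\mu_t$ to $\mu_{t_j}$ is nonincreasing in $k$. Hence $r(t,t_j)=\sum\mu_{t_j}(k)\sqrt{f(k)}\ge\frac12\sqrt{f(m_j)}$, and
$$\mu_t\{k\ge m_j\}\le f(m_j)\le4r(t,t_j)^2 .$$
The symmetric bound holds for $t\ge t_j$.

Let $p_0=\lceil D\rceil+1$. Put $m_j=-\infty$ for $j<0$ and $m_j=\infty$ for $j>L$. For $t\in I_j$, keep only the terms of $X(t)$ with $m_{j-p_0}<k<m_{j+p_0}$. This changes $X(t)$ by $O(\eta)$ in $L^2$, so it changes the sign with probability $O(\eta)$.

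Suppose that $B$ is the intersection of $G$ with a union of atoms in $I_j$. Let $\tilde N(B)$ count the sign changes of the truncated process across these atoms. In the two-sided case, include those of the truncation of $X^-$. Then, using \eqref{crude} on $\Omega^c$,
\begin{equation}\label{trunc}
\|N^*(B)-\tilde N(B)\|_4\ll1/M .
\end{equation}
Two collections of such counts are independent if their block indices differ by more than $p:=2p_0$.

\subsection{Asymptotic independence}
For $T\ge1$, let $H_T$ be the intersection of $G$ with the union of the atoms on which $U>T$ everywhere. The curve $\gamma$ moves by $O(\ep)$ on an atom, so $1+U$ varies there by a bounded factor. Hence $U\ll T$ on $G\setminus H_T$.

Proposition \ref{pr:local} and \eqref{slack} give $\Var\Lambda^*(G)\ll D\sigma^2$. It follows that
\begin{equation}\label{apriori}
\int_IU\,d\nu\ll D\sigma^2,\qquad\nu(H_T)\ll D\sigma^2/T .
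\end{equation}
So for $T\ge D^{10}$ and $B\subset H_T$,
\begin{equation}\label{swap}
\|N^*(B)-\Lambda^*(B)\|_2\ll D^{-4}\sigma,\qquad\Var\Lambda^*(B)\ll D\sigma^2 .
\end{equation}

\begin{lemma}\label{lm:indep}
Let $D^{10}\le T\le\sigma^{1/100}$, and put $S=\ov{N^*(G\setminus H_T)}$ and $S'=\ov{N^*(H_{T^{10}})}$. Then $\Cov(S,S')=o(\sigma^2)$, and for each $u$,
$$\E e^{iu(S+S')/\sigma}=e^{-u^2\Var S/2\sigma^2}\,\E e^{iuS'/\sigma}+o(1).$$
\end{lemma}

\begin{proof}
We use Tikhomirov's method \cite{T}. Put
$$A_j=\ov{\tilde N(I_j\cap G\setminus H_T)},\qquad Y_j=\tilde N(I_j\cap H_{T^{10}})\ge0 .$$
By \eqref{trunc}, we may replace $S$ by $\sum A_j$ and $S'$ by $\sum\ov{Y_j}$. Lemma \ref{lm:fourth} gives $\|A_j\|_4\ll T^2$. For $B$ inside a block we have $\E\Lambda(B)^2\ll\int_BU\,d\nu$, since $r\ge1/e$ there. So Proposition \ref{pr:local}, \eqref{apriori} and $L\ll\sigma^2$ give
$$\sum\E Y_j\ll D\sigma^2T^{-10}+1,\qquad\sum\|Y_j\|_2\le\Big(L\sum\E Y_j^2\Big)^{1/2}\ll\sqrt D\,\sigma^2 .$$
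For $l=1,2$, let $A_j^{(l)}$ and $Y_j^{(l)}$ be the sums of $A_k$ and $Y_k$ over $|k-j|\le lp$. Splitting according to whether $|A_j|\le T^5$ gives $\E|A_j|Y_k\ll T^5\E Y_k+T^{-1}\|Y_k\|_2$. Therefore
$$\Gamma:=\sum_j\E|A_j|Y_j^{(1)}\ll D\big(D\sigma^2T^{-5}+T^5+\sqrt D\,\sigma^2/T\big)=o(\sigma^2).$$
This proves the covariance bound.

Fix $u'\in\R$, and put
$$\Psi=\frac{u\sum A_j+u'\sum Y_j}\sigma,\qquad\Psi_j^{(l)}=\frac{uA_j^{(l)}+u'Y_j^{(l)}}\sigma,\qquad\phi(u)=\E e^{i\Psi}.$$
The variable $A_j$ is centered and independent of $\Psi-\Psi_j^{(1)}$. So, uniformly for bounded $u$,
\begin{align*}
\phi'(u)&=\frac i\sigma\sum_j\E\Big[A_je^{i(\Psi-\Psi_j^{(1)})}\big(e^{i\Psi_j^{(1)}}-1\big)\Big]\\
&=-\frac u{\sigma^2}\sum_j\E\Big[A_jA_j^{(1)}e^{i(\Psi-\Psi_j^{(1)})}\Big]+O\Big(\frac\Gamma{\sigma^2}+\frac{LD^2T^6}{\sigma^3}\Big).
\end{align*}
The product $A_jA_j^{(1)}$ is independent of $\Psi-\Psi_j^{(2)}$. We may therefore replace the last expectation by $\phi(u)\E A_jA_j^{(1)}$, at a total cost
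$$\ll\sigma^{-2}\sum_j\|A_jA_j^{(1)}\|_2\big(\|\Psi_j^{(1)}\|_2+\|\Psi_j^{(2)}\|_2\big)\ll D^3T^6/\sigma=o(1).$$
Thus $\phi'(u)=-u\sigma^{-2}\Var(\sum A_j)\phi(u)+o(1)$. Solving this equation from $0$ to $u=u'$ completes the proof.
\end{proof}

\subsection{Choosing the threshold}
First take $T=D^{10}$ and $H'=H_{D^{100}}$. Lemma \ref{lm:indep}, \eqref{swap} and the nonnegativity of covariances give
$$\Cov(N^*(G),N^*(H'))=\Cov(\Lambda^*(H_T),\Lambda^*(H'))+o(\sigma^2)\ge\Var\Lambda^*(H')-o(\sigma^2).$$
By Cauchy--Schwarz, $\Var\Lambda^*(H')\ll\sigma^2$.

Now let $T_0=D^{100}$ and $T_{l+1}=T_l^{10}$. By \eqref{slack}, the number of $l$ with $T_l\le\sigma^{1/100}$ tends to infinity. The variances of the variables $\Lambda^*(H_{T_l}\setminus H_{T_{l+1}})$ sum to at most $\Var\Lambda^*(H')$. So for one of these $l$ the variance is $o(\sigma^2)$. Take $T=T_l$ and $H=H_{T^{10}}$. Then $\ov{N_n}=S+S'+o(\sigma)$ and $S'=\ov{\Lambda^*(H)}+o(\sigma)$ in $L^2$. Lemma \ref{lm:indep} and \eqref{apriori} give all the assertions of Proposition \ref{pr:split}, with $a_n^2=\Var S/\sigma^2$.\qed

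\section{Proofs of Lemma \ref{lm:OU} and Proposition \ref{pr:clt}}\label{sec:clt}

\subsection{Proof of Lemma \ref{lm:OU}}
We use the following inequality \cite[Theorem 1]{CDP}. If the covariance matrix of centered jointly Gaussian vectors $\zeta_1,\dots,\zeta_l$ is at most $q$ times its block diagonal part, then $\E\prod f_j(\zeta_j)\le\prod\|f_j(\zeta_j)\|_q$ for $f_j\ge0$.

Linear functionals of $\Xi$ on $[i,i+1]$ and on $[j,j+1]$ have correlation at most $e^{1-|i-j|}$, so we may take $q=5$. By martingale convergence, the inequality extends to functionals of the paths on these intervals. With $Y_j=\cL(g\mathbf 1_{[j,j+1)})$, we get
\begin{equation}\label{decouple}
\E e^{u\ov{\cL(g)}}\le\prod_j\big(\E e^{5u\ov{Y_j}}\big)^{1/5}.
\end{equation}
Since $1+\mathsf k\ll\mathsf k$ on $[-1,1]$, we have $\sum\E Y_j^2\ll\Var\cL(g)$. Since $Y_j\ge0$, we have $\E e^{-u\ov{Y_j}}\le e^{u^2\E Y_j^2/2}$ for $u>0$. Chernoff's bound now gives (a).

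Under the hypothesis of (b), the Markov property (Kac's moment formula) gives, for $l\ge2$,
$$\E Y_j^l=l!\int_{j<y_1<\dots<y_l<j+1}\prod_{i\le l}g(y_i)\prod_{i<l}\big(1+\mathsf k(y_{i+1}-y_i)\big)\,dy\le l!\,(C\beta)^{l-2}\,\E Y_j^2 .$$
So \eqref{decouple} is at most $\exp(Cu^2\Var\cL(g))$ for $|u|\le c/\beta$. This gives (b).

For (c), expand $\mathsf k(\tau)=\sum_{l\ge1}\binom{2l}l4^{-l}e^{-2l|\tau|}$. The Fourier transform therefore satisfies $0\le\hat{\mathsf k}(\omega)\ll(1+|\omega|)^{-1/2}$. By the Sobolev embedding $H^{1/4}\subset L^4$ on unit intervals,
$$\sum_j\|\mathsf k*g\|_{L^4[j,j+1]}^2\ll\|\mathsf k*g\|^2_{H^{1/4}(\R)}\ll\int\hat{\mathsf k}\,|\hat g|^2\ll\Var\cL(g).$$
Cauchy--Schwarz on each $[j,j+1]$ gives (c).\qed

\subsection{Proof of Proposition \ref{pr:clt}}
We first approximate $\Lambda^*$ by a functional of a Markov chain indexed by the pieces. In the one-sided case, put $W_t=(1-h_i^2/2)^{1/2}\,\Xi(\tau_i)$ for $t\in J_i$.

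In the two-sided case, write $X=\alpha_eX_e+\alpha_oX_o$ and $X^-=\alpha_eX_e-\alpha_oX_o$. Here $X_e$ and $X_o$ are the independent normalized processes formed from the even and the odd weights. By \eqref{A2}, $\alpha_e,\alpha_o\gg1$ on $I$. Hence the distances $d$ of these two processes differ from that of $X$ by $O(1)$ on $I$, and their chords are at most a constant times those of $X$. The proofs of Lemmas \ref{lm:rank} and \ref{lm:chain} therefore apply to them, with the same pieces. They yield independent processes $\Xi_e,\Xi_o$ and times $\tau^e_i,\tau^o_i$. For $t\in J_i$, put
$$W_t^\pm=(1-h_i^2/2)^{1/2}\big(\alpha_e(u_i)\Xi_e(\tau_i^e)\pm\alpha_o(u_i)\Xi_o(\tau_i^o)\big).$$

The families $W$ and $W^+$ are admissible for $X$, and $W^-$ is admissible for $X^-$. Indeed, (W1) and (W3) follow from Lemma \ref{lm:chain}, and the integral in (W2) is $O(\nu(J_i)/h_i)$. Let $\Lambda_W^*$ denote $\Lambda_W$ or $\Lambda_{W^+}+\Lambda_{W^-}$, according to the case. By Lemma \ref{lm:comp}, $\Lambda^*(B')=\Lambda_W^*(B')+o(\sigma)$ in $L^2$, uniformly in $B'\subset H$.

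For Gaussian systems, the maximal correlation of two $\sigma$-fields is the supremum of the correlations between linear functionals \cite[Theorem 10.11]{J}. So the maximal correlation between the chain up to index $i$ and the chain from index $k>i$ onwards is $O(r(u_i,u_k)+\ep^{10})$.

We have $\nu(H\cap I_j)^2\ll\Var\Lambda(H)\ll\sigma^2$ and $\nu(J_i)\ll D\ll\sigma$. Since $\hat U=o(\sigma)$ on $B$, it follows that $\cE(B\cap I_j)$ and $\cE(B\cap J_i)$ are uniformly $o(1)$.

Fix integers $q$ and $R$. Divide the pieces into at most $q$ consecutive groups, each carrying $O(1/q)+o(1)$ of the mass $\cE(B)$. From each group after the first, delete the pieces $J_k$ with $d(u_i,u_k)<R$, where $J_i$ is the last piece of the preceding group. The pieces deleted from one group are covered by $R+2$ blocks and one further piece. So the deleted part of $B$ has $\cE$-mass $o(1)$.

Let $B_l$ be the remaining part of $B$ in the $l$th group, and put $S_l=\ov{\Lambda^*_W(B_l)}/\sigma$. Then $\ov{\Lambda^*(B)}/\sigma=\sum S_l+o(1)$ in $L^2$. By the bound on the maximal correlation,
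$$\Big|\E e^{iu\sum S_l}-\prod\E e^{iuS_l}\Big|+\Big|\Var\sum S_l-\sum\Var S_l\Big|\ll q^2e^{-R}+o(1).$$
Apply \eqref{m1} and Lemma \ref{lm:OU}(b) separately to $X$ and to $X^-$. They show that $S_l$ is within $o(1)$ in $L^2$ of a centered variable with $L^4$ norm $O(q^{-1/2})+o(1)$. Hence
$$\E e^{iuS_l}=e^{-u^2\Var S_l/2}+O(q^{-3/2})+o(1).$$
The total error is $O(q^{-1/2}+q^2e^{-R})+o(1)$. Let $n$, then $R$, then $q$ tend to infinity.\qed

\section{Proof of Theorem \ref{thm:univ}}\label{sec:univ}

The hypothesis says that $\max_k\gamma_k\le\ep$ on $I$. This forces $I$ to be bounded, and it gives $v\gg1$ and $\delta\ll1$ on $I$. By \eqref{count}, there are $O(M^2)$ cells in all. With probability $1-o(1)$, all of them satisfy \eqref{good}, for $X$ and for $X^-$.

Collect the first $\lceil D\rceil$ Taylor coefficients of all the functions $F_Q(w/2)$, for $X$ and $X^-$, into one vector $\sum_k\xi_k\mathbf a_k$. Its dimension is $O(M^3)$. By \eqref{expmom},
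$$\sum_k|\mathbf a_k|^3\ll M^6\max_{t\in I}\sum_k\gamma_k(t)^3e^{3\delta(t)|k-m(t)|/2}\ll M^6\ep .$$
Yurinskii's coupling \cite[Chapter 10, Theorem 10]{P} states the following. A sum of independent centered vectors in $\R^l$, with third absolute moments summing to $\beta$, can be coupled within $3z$ of a Gaussian vector of the same covariance. The exceptional probability is $O(y(1+|\log y|/l))$, where $y=\beta l/z^3$. We take $z=\kappa^2$, so that $y\ll M^9\kappa^4\to0$.

For both coefficient laws, the Taylor coefficients of $F_Q$ have bounded second moments. So the omitted terms have expected supremum $O(3^{-D})$ on $|w|\le1/3$. Thus, with probability $1-o(1)$, the two versions of every $F_Q$ differ by $O(\kappa^2)$ in $C^1[0,1/4]$. By \eqref{good}, no function on the segment joining them has a multiple zero in $Q$ or a zero at an end of $Q$. The two versions therefore have the same number of zeros in every cell.\qed

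\section{Appendix}

\subsection{The whole real line under \eqref{R}}\label{app:R}
Take $I_n=[1/(4C_0q_0),\,4C_0/q_{n-1}]$. For $e^t\in I_n$, Condition \eqref{R} gives
$$\mu_t(k)^2\le C_0^2\,\mu_t(k-1)\mu_t(k+1)\quad(0<k<n),\qquad\mu_t(0)\ll\mu_t(1),\qquad\mu_t(n)\ll\mu_t(n-1).$$
So the even and the odd indices have comparable mass, which is \eqref{A2}. For complex $|z|\le1/(2C_0q_0)$, we have $|c_kz^k|\le2^{-k}|c_0|$. By Jensen's formula, the number of roots with $|z|\le1/(4C_0q_0)$ is $O(\log(\sum_k2^{-k}|\xi_k|/|\xi_0|))$, which is bounded in $L^2$. The large roots are handled by reversing the polynomial.

\subsection{Every law in $\fC$ occurs}\label{app:real}
Since $\mathsf k$ is integrable, $\ov{\cL(g)}$ depends continuously on $g\in L^2$. By approximation, stationarity, scaling and a diagonal argument, it suffices to treat $g$ continuous and positive on $[0,T]$, zero elsewhere, with $2\int g^2=1$.

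Define $y(\tau)=2\int_0^\tau g^2$, and define $f$ on $[0,1]$ by $f(y(\tau))=e^{2\tau}$. Then $f'=f/g^2$. Let $k_0=\lceil e^{\sqrt{\log n}}\rceil$, and put
$$c_k^2=\frac1{k_0}\quad(k<k_0),\qquad c_k^2=\frac{f'(\log k/\log n)}{k\log n}\quad(k_0\le k\le n).$$
Let $I=\{t=-n^{-y}:k_0^2\le n^y\le n/k_0\}$. Comparing sums with integrals gives, uniformly on $I$,
$$V(t)=f(y)+o(1),\qquad\sum kc_k^2e^{2kt}\ll\frac1{|t|\log n},\qquad\sum k^2c_k^2e^{2kt}=\frac{f'(y)+o(1)}{4t^2\log n}.$$
Hence $v^2=(1+o(1))f'(y)/(4t^2f(y)\log n)$. In the variable $\tau$, this means
$$r=e^{-|\tau-\tau'|}+o(1),\qquad d\nu=(1+o(1))\,\pi^{-1}\sqrt{\log n}\;g(\tau)\,d\tau .$$
Also $\max_k\gamma_k^2\ll1/k_0$, so the hypothesis of Theorem \ref{thm:univ} holds.

By Proposition \ref{pr:local}, $N(I)=\Lambda(G)+o(\sqrt{\log n})$ in $L^2$. If the endpoints of $J\subset I$ have ratio $e^z$ with $z>0$, then $\nu(J)\asymp z/\sqrt{\log n}$. By \eqref{dint}, $d(J)\asymp\min(z,z^2)/\log n$. So $\nu(J)\ll\sqrt{\log n}\,d(J)+\sqrt{d(J)}$. Thus, for small $\varrho$, the pairs with $\theta\le\varrho$ contribute $O(\varrho\log n+D\sqrt{\log n})$ to $\Var\Lambda(G)$.

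Replace $\lambda$ by a fixed $\lambda'<1$ in the definition of $\Lambda(G)$. The mean square change is at most $\iint(K(\lambda^2r)-K(\lambda'^2r))\,d\nu\,d\nu$. Divided by $\log n$, this tends to $0$ as $n\to\infty$ and then $\lambda'\uparrow1$. For fixed $\lambda'$, the integrand $\Phi(\lambda'X(t))$ is a bounded continuous function of $X(t)$. So all moments of $\pi(\log n)^{-1/2}\int_G\Phi(\lambda'X)\,d\nu$ converge to those of $\int g\,\Phi(\lambda'\Xi)\,d\tau$. It follows that $\pi N(I)/\sqrt{\log n}$ converges in law to $\cL(g)$, together with its first two moments. In particular, \eqref{A3} holds.

\subsection{The example in Theorem \ref{thm:log}}\label{app:ex}
We first record a general upper bound. By Cauchy--Schwarz, $(\Var\cL(g))^2\le\int g\cdot\int(\mathsf k*g)^2g$. So Lemma \ref{lm:OU}(c) and \eqref{m3} give $\Var\cL(g_G)\ll\nu(I)\sqrt{\log n+D}$. By Propositions \ref{pr:local} and \ref{pr:markov},
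\begin{equation}\label{varup}
\sigma^2\ll1+(\sqrt{\log n}+D^3)\,\nu(I).
\end{equation}

The weights $c_k^2=\frac1{k+1}+\frac1{n-k+1}$ satisfy \eqref{R}. So we may work with the interval of Appendix \ref{app:R}, on which $|t|\ll1$. For $t=-z$ with $z\ge(\log\log n)^2/n$, we have
$$V\asymp\log(2+1/z),\qquad\sum kc_k^2e^{2kt}\ll1/z,\qquad\sum k^2c_k^2e^{2kt}\asymp1/z^2 .$$
Hence $v^2\ll1/(z^2\log(2+1/z))$, and the reverse inequality holds for small $z$. The case $t>0$ is symmetric. In the remaining range we use $v\le n$. Altogether $\nu(I)\ll\sqrt{\log n}$, and \eqref{varup} gives $\sigma^2\ll\log n$.

Let $J=[-n^{-1/3},-n^{-2/3}]$. Then $\nu(J)\asymp\sqrt{\log n}$. Since $V\asymp\log n$ on $J$, we have $r\gg1$ on $J\times J$. So $J$ meets $O(1)$ blocks, and \eqref{varlow} gives $\sigma^2\gg\log n$. Finally, $U\gg\nu(J)\gg\sigma$ on $J$, and $\int_JU\,d\nu\gg\sigma^2$. Thus \eqref{Lind} fails, and by Theorem \ref{thm:iff} so does the CLT.

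\end{document}
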